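\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Classification of the Minimal\\ Representation-Infinite Special Biserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field. Ringel has shown that the node-free special biserial
$k$-algebras which are minimal representation-infinite are the cycle algebras,
the barbell algebras with non-serial bar and the wind wheel algebras. We give a
short proof. One walks through the quiver and changes between arrows and inverse
arrows whenever this is possible. The walk becomes periodic, and its period is
the cyclic word which defines the algebra.
\end{abstract}

\noindent{\small {\bf Classification.} 16G20, 16G60.\\
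{\bf Keywords.} Minimal representation-infinite algebras, special biserial
algebras, string algebras, cyclic words.}

\section{Introduction}

A finite dimensional algebra is \emph{minimal representation-infinite} if it has
infinitely many isomorphism classes of indecomposable modules, whereas each
proper factor algebra has only finitely many. These algebras play a central role
in the work of Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS} and of
Bongartz \cite{B1}. The non-distributive ones have been listed by Bongartz
\cite{B2} and the special biserial ones by Ringel \cite{R}. Ringel's list is the
basis of Mousavand's study of $\tau$-tilting finiteness for biserial algebras
\cite{Mo}. The purpose of this note is to obtain that list by a simpler argument.

Throughout, $k$ is an arbitrary field. An algebra is \emph{special biserial}
\cite{SW} if it is Morita equivalent to some $kQ/I$, with $Q$ a finite quiver and
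$I$ an admissible ideal, such that:
\begin{itemize}
\item[(1)] At each vertex, at most two arrows start and at most two arrows end.
\item[(2)] For each arrow $\alpha$, there is at most one arrow $\beta$ with
$\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.
\end{itemize}
We always work with such a presentation. An \emph{$n$-vertex} is a vertex of
degree $n$, where a loop counts twice. A \emph{node} is a vertex $x$, neither a
sink nor a source, such that $I$ contains all paths of length two with middle
vertex $x$. The following results are Theorems 1.1 and 1.2 of \cite{R}. The three
classes of algebras are defined in sections 3 and 4.

\begin{theorem}\label{four}
In a minimal representation-infinite special biserial algebra, every $4$-vertex
is a node.
\end{theorem}

\begin{theorem}\label{main}
A special biserial algebra without nodes is minimal representation-infinite if
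and only if it is a cycle algebra, a barbell algebra with non-serial bar, or a
wind wheel algebra.
\end{theorem}

The algebras with nodes are obtained from these by gluing sinks to sources, see
section 5.3.

The proof in \cite{R} starts with a cyclic word of minimal length. Plamondon
\cite{P} starts in the same way when dealing with gentle algebras. Minimal length
gives little control over the way in which the word passes through a vertex. Thus
in \cite{R} one first shows that no letter is repeated, and then cuts and
rearranges the word in four ways for Theorem \ref{four} and in five further ways
for Theorem \ref{main}.

We choose the word differently, by the rule: \emph{turn whenever you can.} The
rule assigns to each letter a single next letter, so a period has no repeated
letters. It never goes straight through a $4$-vertex, and this is Theorem
\ref{four}. It leaves every bar by a turn, and this is the orientation condition
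in the definition of a wind wheel. A single rearrangement remains; it shows that
a non-serial bar is the only bar.

The three classes of algebras are due to Ringel. So is the idea of cutting a
cyclic word at the $3$-vertices and pairing the pieces which are traversed twice,
and our one rearrangement is of the kind used in \cite[section 8]{R}. The new
ingredient is Lemma \ref{turn}, of which we know no earlier use. We prove both
implications of Theorem \ref{main} and use no result of \cite{R}. The only
results quoted are the two classical facts (F1) and (F2) below. The further
topics of \cite{R}, universal covers and the structure of the module categories,
are not treated here.

\section{Preliminaries: Words and minimality}

Let $\Lambda=kQ/I$ satisfy (1) and (2). Paths are composed from left to right,
and modules are finite dimensional right modules. (Thus our quivers are opposite
to those drawn in \cite{R}; the algebras and the words are the same.) The first
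fact which we quote is the following, see \cite{SW,WW}.
\begin{itemize}
\item[(F1)] \emph{If $I$ is not generated by paths, then $\Lambda$ has an
indecomposable module which is projective and injective.}
\end{itemize}
Neither the hypothesis nor the conclusion is affected by extending the field.
Let $e\Lambda$ be such a module and $z$ a non-zero element of its socle. If $M$
is indecomposable and $mz\ne0$ for some $m\in M$, then the map $e\Lambda\to M$,
$a\mapsto ma$, is injective, hence bijective. So $z$ annihilates all
indecomposable modules but one, and $\Lambda$ is not minimal
representation-infinite. We therefore assume from now on that $I$ is generated by
paths, that is, $\Lambda$ is a \emph{string algebra}. The paths outside $I$,
including those of length zero, are called \emph{non-zero}. They form a basis of
$\Lambda$.

\subsection{Words}
The \emph{letters} are the arrows and their formal inverses, and these two kinds
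are the two \emph{directions}. A \emph{walk} is a vertex or a sequence of letters
each of which starts where the preceding one ends. It is \emph{serial} if all its
letters have the same direction. A \emph{word} is a walk which contains no
$ll^{-1}$, no path belonging to $I$, and no inverse of such a path. The degree of
a vertex is the number of letters ending there.

If $ll'$ is a word of length two, we call $l'$ a \emph{successor} of $l$. The
word $ll'$ is \emph{straight} if it is serial, and a \emph{turn} otherwise (turns
are the attracting pairs of \cite{R}). By (1) and (2), \emph{a letter has at most
one turning successor and at most one straight successor.}

A walk without any $ll^{-1}$ is a word as soon as its serial subwalks are words.
This gives the gluing principle:
\begin{itemize}
\item[(G)] \emph{If two words meet in a turn, their product is a word. If $xy$
and $yz$ are words and $y$ is not serial, then $xyz$ is a word.}
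\end{itemize}
A \emph{cyclic word} is a walk $w$ of positive length all of whose powers are
words. It is not serial, since $I$ is admissible. We say that $w$ \emph{covers} a
word $p$ if $p$ or $p^{-1}$ is a subword of a power of $w$.

\subsection{Modules}
A word $v$ is spelled by a quiver whose underlying graph is a line. Placing $k$
at its vertices and identity maps on its arrows, we obtain the \emph{string
module} $M(v)$. A cyclic word $w$ which is not a proper power is spelled by a
cycle. Let $\phi$ be an indecomposable automorphism of a finite dimensional
vector space $V$. Placing $V$ at the vertices of the cycle, $\phi$ on one arrow
and identity maps on the others, we obtain the \emph{band module} $M(w,\phi)$.
The second fact which we quote goes back to \cite{GP}, see \cite{WW,BR,CB}.
\begin{itemize}
\item[(F2)] \emph{The string modules and the band modules are indecomposable, and
every indecomposable module is isomorphic to one of them.}
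\end{itemize}

\begin{proposition}\label{crit}
A string algebra is minimal representation-infinite if and only if it satisfies
\begin{itemize}
\item[\rm(M)] there is a cyclic word, and every cyclic word covers every non-zero
path.
\end{itemize}
\end{proposition}

\begin{proof}
Serial words have bounded length, so every sufficiently long word contains some
turn twice. Cut it in the middle of both turns, and let $y$ be the part in
between. By (G), $y$ is a cyclic word. Consecutive copies of $y$ meet in a turn,
so every path covered by $y$ is a subword of $y$ or of $y^{-1}$.

If there is no cyclic word, there are therefore only finitely many words, and
$\Lambda$ is representation-finite by (F2). If $w$ is a cyclic word, the modules
$M(w^n)$ show that $\Lambda$ is representation-infinite. If $w$ does not cover
the non-zero path $p$, they show the same for $\Lambda/\Lambda p\Lambda$. Thus
(M) is necessary.

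Assume (M). Let $r=\sum c_q\,q$ be a linear combination of non-zero paths with
some $c_p\ne0$. We have to show that $r$ annihilates only finitely many
indecomposable modules. By (M) and the first paragraph, $p$ appears in every
cycle which spells a cyclic word, and in all but finitely many of the lines which
spell words. Suppose that it leads there from position $i$ to position $j$. If no
other path of the line or cycle leads from $i$ to $j$, then the component of the
action of $r$ from $i$ to $j$ is $c_p$ times an isomorphism, thus non-zero.
Otherwise we deal with a cycle of the form $pq^{-1}$, and the component is
$c_p+c_q\phi^{\pm1}$, up to an invertible factor. There are only finitely many
such cycles. For each of them the component vanishes for at most one
indecomposable $\phi$, namely a scalar on a one-dimensional space.
\end{proof}

\section{The cycle algebras and barification}

Let $C$ be a quiver whose underlying graph is a cycle, not cyclically oriented,
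and let $w$ be a walk once around $C$. The path algebra $kC$ is called a
\emph{cycle algebra}. It is special biserial and has no nodes. Every cyclic word
runs around $C$, so (M) holds and $kC$ is minimal representation-infinite.

Suppose now that we are given a factorization
\[
 w=u_1v_1u_2v_2\cdots u_{2t}v_{2t}\qquad(t\ge1)
\]
into walks of positive length, with indices taken modulo $2t$, and a fixed point
free involution $\sigma$ of the indices, such that:
\begin{itemize}
\item[(B1)] $v_{\sigma(i)}$ and $v_i^{-1}$ have the same sequence of directions.
\item[(B2)] $u_i$ and $v_i$ meet in a straight word, whereas $v_i$ and $u_{i+1}$
meet in a turn.
\end{itemize}
The \emph{barification} $Q$ is the quiver obtained from $C$ by identifying
$v_{\sigma(i)}$ with $v_i^{-1}$ for all $i$. We keep the names of the walks. The
$v_i$ are the \emph{bars}, and the $u_i$ will be called \emph{links}. Let $a_i$
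be the first and $b_i$ the last letter of $u_i$.

The $3$-vertices of $Q$ are the starting vertices of the $v_i$, and all other
vertices are $2$-vertices. The three letters which end at the starting vertex of
$v_i$ are $b_i$, $a_{\sigma(i)+1}^{-1}$ and the last letter of $v_{\sigma(i)}$.
By (B2), the latter two have the same direction and $b_i$ has the other one.
Hence the following walks are serial:
\begin{align*}
 &b_i\,a_{\sigma(i)+1} &&\text{(the \emph{short relations}),}\\
 &b_i\,v_i\,b_{\sigma(i)}^{-1},\quad\text{for $v_i$ serial}
   &&\text{(the \emph{long relations}).}
\end{align*}
To impose a serial walk as a relation means to impose whichever of the walk and
its inverse is a path.

\section{The barbell algebras and the wind wheel algebras}

A \emph{wind wheel algebra} is given by a barification in which all bars are
serial, together with the short and the long relations \cite[section 6]{R}.

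A \emph{barbell algebra} is given by a barification with $t=1$, together with the
short relations. Its quiver consists of two cycles $u_1,u_2$ joined by the bar
$v_1$, and its relations are $b_1a_1$ and $b_2a_2$. In \cite[section 5]{R}, the
walks $u_1,u_2$ are required to begin and end with arrows, instead of satisfying
(B2). One passes between the two normalizations by replacing $u_i$ with
$u_i^{-1}$ where necessary, and this changes neither the quiver nor the
relations.

\begin{proposition}\label{suff}
The barbell algebras with non-serial bar and the wind wheel algebras are special
biserial, have no nodes, and are minimal representation-infinite.
\end{proposition}

\begin{proof}
Conditions (1) and (2) follow from the description of the $3$-vertices. There are
no nodes, since the only relations of length two are the short ones and (B2)
provides a straight word through each $3$-vertex. A short relation joins two
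links, and a long relation and its inverse both contain a letter $b_j^{-1}$. So
no relation, and no inverse of one, appears in a power of $w$. Thus $w$ is a
cyclic word.

Because of the short relations, a word passing through a $3$-vertex changes from
a link to a bar or from a bar to a link. A serial word cannot contain a whole bar
together with a further letter on each side, since this would be a long relation.
Hence every serial word is, up to inversion, a subword of one of the words
\[
 z_i=v_{i-1}u_iv_i .
\]
In particular the algebra is finite dimensional. By Proposition \ref{crit}, it
remains to show that an arbitrary cyclic word $w'$ covers all the $z_i$.

Up to rotation, $w'$ is a product in which factors $u_i^{\pm1}$ alternate with
bars, and if $u_i^{\pm1}$ is a factor, then $w'$ covers $z_i$. In a barbell, the
bar leads from one link to the other, so both links appear. In a wind wheel, we
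may invert $w'$ and assume that some $u_i$ is a factor. It is followed by $v_i$,
and then by $u_{i+1}$, because the alternative $u_{\sigma(i)}^{-1}$ is excluded
by a long relation. By induction all links appear.
\end{proof}

\section{Proof of Theorem \ref{four}}

\subsection{The turning rule}
Let $\Lambda$ be minimal representation-infinite and special biserial. By section
2, it is a string algebra which satisfies (M). From now on we read cyclic words
cyclically, so that the last letter is followed by the first.

\begin{lemma}\label{turn}
There is a cyclic word $w$ with pairwise different letters in which every letter
having a turning successor is followed by that successor.
\end{lemma}

\begin{proof}
By (M), every letter $l$ belongs to a cyclic word (invert the word if necessary).
So there are words of every positive length which begin with $l$. Let $\pi(l)$ be
the turning successor of $l$ if there is one, and its straight successor
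otherwise.

We claim that all the walks $l\,\pi(l)\,\pi^2(l)\cdots\pi^m(l)$ are words. It is
enough to consider a serial subwalk $l_1\cdots l_n$. For $i<n$ the successor
$l_{i+1}=\pi(l_i)$ is straight, so it is the \emph{only} successor of $l_i$. Thus
any word of length $n$ which begins with $l_1$ is equal to $l_1\cdots l_n$. Such
a word exists, and the claim follows.

The map $\pi$ of the finite set of letters has a periodic orbit. Take for $w$ the
product of the letters of this orbit, in their cyclic order.
\end{proof}

We fix such a word $w$. By (M), it covers every non-zero path.

\subsection{The $4$-vertices}
At a $4$-vertex $x$, two arrows start and two arrows end. So every letter ending
at $x$ has a turning successor, and $w$ turns at each passage through $x$. Hence
$w$ covers no path of length two with middle vertex $x$. All these paths
therefore lie in $I$, and $x$ is a node. \qed

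\subsection{Nodes}
For completeness we recall why nodes may be disregarded. To \emph{resolve} a node
\cite{M} is to split it into a sink, which receives the incoming arrows, and a
source, which emits the outgoing ones; the relations passing through the node are
dropped. A word can pass through a node only by a turn. So the words of positive
length do not change, and (M) holds after resolving if and only if it held
before. Consequently, the minimal representation-infinite special biserial
algebras are obtained from those in Theorem \ref{main} by choosing disjoint pairs
consisting of a sink and a source, and gluing each pair to a node.

\section{Proof of Theorem \ref{main}}

One implication has been shown in sections 3 and 4. For the other, let $\Lambda$
and $w$ be as in section 5.1, and assume that there are no nodes. It is
sufficient to show that $\Lambda$ is a factor algebra of one of the listed
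algebras, because their proper factor algebras are representation-finite.

As $w$ covers all vertices and arrows, $Q$ is connected and all its vertices have
degree at least $2$. By Theorem \ref{four}, they have degree at most $3$. If all
of them are $2$-vertices, then $Q$ is a cycle. It is not cyclically oriented,
since $w$ is not serial, so $\Lambda$ is a factor algebra of a cycle algebra.
Assume therefore that there is a $3$-vertex.

\subsection{The passages through a vertex}
Call a letter $l$ \emph{double} if both $l$ and $l^{-1}$ are letters of $w$, and
\emph{single} if just one of them is.

Let $l,m$ be the letters ending at a $2$-vertex. The possible passages of $w$ are
$lm^{-1}$ and $ml^{-1}$, and each occurs at most once. Either both occur and
$l,m$ are double, or just one occurs and $l,m$ are single.

Let $e,c,b$ be the letters ending at a $3$-vertex $x$, where $e$ and $c$ have the
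same direction and $b$ has the other one. By (2), and since $x$ is not a node,
exactly one of the serial walks $be^{-1}$ and $bc^{-1}$ is a word, say $be^{-1}$.
Up to reversing all arrows, the picture is
\[
\xymatrix@R=8pt@C=36pt{
 & & \circ\ar[dl]_{c}\\
 \circ\ar[r]^{e} & x\ar[dr]_{b^{-1}} & & cb^{-1}\in I,\quad eb^{-1}\notin I.\\
 & & \circ }
\]
By the turning rule, the only possible passages of $w$ through $x$ are
\[
 be^{-1},\qquad ce^{-1},\qquad ec^{-1}.
\]
None of these contains $b^{-1}$ as its second letter. As $w$ covers $b$, the
passage $be^{-1}$ occurs. The letter $e^{-1}$ is not repeated, so $ce^{-1}$ does
not occur. As $w$ covers $c$, the passage $ec^{-1}$ occurs. We have shown:
\begin{itemize}
\item[$(*)$] \emph{The word $w$ passes exactly twice through $x$: straight by
$be^{-1}$, and with a turn by $ec^{-1}$. The letter $e$ is double, the letters
$b,c$ are single.}
\end{itemize}

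\subsection{The word $w$ defines a barification}
Cut $w$ at its passages through $3$-vertices. By section 6.1, each piece consists
only of single or only of double letters, and the two kinds alternate. After a
rotation,
\[
 w=u_1v_1\cdots u_nv_n ,
\]
where the $u_i$ are the single and the $v_i$ the double pieces. A piece is
determined by its first letter, since there is no choice at a $2$-vertex. The
first letter of $v_i^{-1}$ is a letter of $w$ starting at a $3$-vertex, so
$v_i^{-1}$ is again a piece, say $v_{\sigma(i)}$. A word of positive length
differs from its inverse, for otherwise its middle would be a letter $l=l^{-1}$
or a subword $ll^{-1}$. So $\sigma$ is a fixed point free involution, and $n=2t$.

Condition (B1) is clear, and (B2) is part of $(*)$. By section 6.1, $w$ passes
exactly twice through the vertices and arrows of $v_i$, once in $v_i$ and once in
$v_{\sigma(i)}$, and exactly once through all other vertices and arrows. Thus $Q$
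is the barification of the cycle which spells $w$. At the starting vertex of
$v_i$ we have $b=b_i$ and $c^{-1}=a_{\sigma(i)+1}$, and $bc^{-1}$ is not a word.
So the short relations hold in $\Lambda$.

\subsection{All bars are serial}
In this case, each long relation and its inverse contain a letter $b_j^{-1}$,
which is not a letter of $w$. So $w$ does not cover them, and by (M) the long
relations hold in $\Lambda$. Thus $\Lambda$ is a factor algebra of a wind wheel
algebra.

\subsection{Some bar is not serial}
Let $v_i$ be non-serial. Put $j=\sigma(i)$ and $h=\sigma(j-1)$, so that $h\ne i$.
Consider the two words
\[
 u_{h+1}v_{h+1}\cdots u_iv_i
 \qquad\text{and}\qquad
 v_i\,u_j^{-1}\,v_h=(v_{j-1}u_jv_j)^{-1}.
\]
The first is the part of $w$, read cyclically, from the end of $v_h$ to the next
end of $v_i$. Since $h\ne i$, it does not contain the link $u_{i+1}$. The two
words overlap in the non-serial word $v_i$, and $v_h$ meets $u_{h+1}$ in a turn.
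By (G),
\[
 u_{h+1}v_{h+1}\cdots u_iv_i\;u_j^{-1}v_h
\]
is a cyclic word. By (M) it covers the letters of $u_{i+1}$, and this is possible
only if $j=i+1$.

So $\sigma(i)=i+1$ whenever $v_i$ is not serial. Applying this also to
$v_{i+1}=v_i^{-1}$, we get $i=\sigma(i+1)=i+2$ modulo $2t$, that is, $t=1$. Thus
$\Lambda$ is a factor algebra of a barbell algebra with non-serial bar. This
proves Theorem \ref{main}. \qed

\section{Two examples}

We apply the turning rule to Examples 1 and 2 of \cite{R}.

\medskip\noindent{\bf Example 1.}
Take an arrow $\beta\colon1\to2$ and loops $\alpha$ at $1$ and $\gamma$ at $2$,
with $\alpha^2=\gamma^2=0$. The map $\pi$ has the single periodic orbit
\[
 \alpha\mapsto\beta\mapsto\gamma^{-1}\mapsto\beta^{-1}\mapsto\alpha .
\]
The word $w=\alpha\beta\gamma^{-1}\beta^{-1}$ does not cover $\alpha\beta\gamma$,
so this barbell algebra, whose bar is serial, is not minimal
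representation-infinite. Adding the relation $\alpha\beta\gamma$ gives the
smallest wind wheel algebra.

\medskip\noindent{\bf Example 2.}
Take arrows $\beta\colon1\to2$, $\gamma\colon3\to2$ and loops $\alpha$ at $1$ and
$\delta$ at $3$, with $\alpha^2=\delta^2=0$. All four words
$\alpha^{\pm1}\beta\gamma^{-1}\delta^{\pm1}\gamma\beta^{-1}$ are cyclic words of
minimal length. The turning rule selects
\[
 w=\alpha\cdot\beta\gamma^{-1}\cdot\delta\cdot\gamma\beta^{-1},
\]
the one for which this factorization satisfies (B2). It displays the algebra as a
barbell with the non-serial bar $\beta\gamma^{-1}$.

\end{document}
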